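\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\del}{\partial}
\newcommand{\set}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[KP hierarchy from the loop equations]{KP hierarchy for Hurwitz-type cohomological field theories from the loop equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

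\begin{abstract}
We give a short proof of Kramer's theorem that the generating function of a Hurwitz-type cohomological field theory is a KP tau-function after a linear change of variables. Cauchy's formula turns the loop equations into a differential equation for the wave function near each ramification point. This equation excludes poles at leading order in $\hbar$, and the KP equations follow from Liouville's theorem. The proof uses neither hypergeometric tau-functions, nor $x$--$y$ duality, nor the Witten--Kontsevich theorem, and it treats ramification points of all orders at once.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Intersection numbers on the moduli spaces $\Mgn$ of stable curves often assemble into solutions of integrable hierarchies. For $\psi$-classes this is the Witten--Kontsevich theorem \cite{Wit91,Kon92}. Kazarian \cite{Kaz09} showed, by passing to Hurwitz numbers, that integrals with one Hodge class give a tau-function of the Kadomtsev--Petviashvili (KP) hierarchy after a linear change of variables. Alexandrov \cite{Ale21} reached the same conclusion for triple Hodge integrals under the Calabi--Yau condition.

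Kramer \cite{Kra23} extended these results to cohomological field theories (CohFTs) of Hurwitz type. These are the CohFTs that topological recursion \cite{EO07,BE13} and the Eynard--DOSS correspondence \cite{Eyn14,DOSS14} attach to the spectral curves of two large families of hypergeometric tau-functions. His proof moves a hypergeometric tau-function along a flow in $\widehat{\mathfrak{gl}(\infty)}$. To recognise the result, it needs the theorem of Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{BDKS20a,BDKS20b} that these tau-functions obey topological recursion. That theorem rests on closed formulas for all $n$-point functions and on an analysis of their poles for each family, and it carries most of the weight. The flow can be replaced by the coordinate independence of the KP property \cite[Theorem 2.3]{ABDKS23}, but the reliance on \cite{BDKS20a,BDKS20b} remains.

Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS24a} later proved that topological recursion is KP integrable on every rational spectral curve with simple ramification; see \cite{ABDKS24b,ABDKS25} for degenerate curves and further extensions. They show that deformations of $y$ act by KP symmetries, which reduces the problem to $y=z$. That case is taken from \cite{ABDKS23}, where it is derived from the $x$--$y$ swap theorem \cite{ABDKS22} and a proof, by formal Gaussian integrals, that the swap preserves KP. The recent treatment of the $(r,s)$ curves by Chidambaram and Hock \cite{CH26} also uses the swap. Related results on reductions of KP are in \cite{GJZ23,CLS26}.

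Both routes to Kramer's theorem thus start from a known tau-function, and both need a substantial theorem to identify its transform with the output of the recursion.

\subsection*{Results of this paper}

We prove Kramer's theorem, restated as Theorem~\ref{main}, by checking the KP equations directly on the output of the recursion. There is then nothing to identify. The argument has three steps.
\begin{enumerate}
\item Near a ramification point, the loop equations and one residue computation give a differential equation for the wave function (Proposition~\ref{curve}).
\item The leading part of this equation raises pole orders, while pole orders are bounded at each order in $\hbar$. So a linear combination of wave functions has no pole in its first non-zero coefficient (Proposition~\ref{nopoles}).
\item The error in each linear equation of the KP hierarchy is such a combination. Up to an exponential factor its coefficients are rational and vanish at infinity, so it is zero.
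\end{enumerate}
Apart from definitions, we use only the symmetry of the differentials $\omega_{g,n}$, which says that the recursion is well defined, and the Eynard--DOSS formula, which is the hypothesis of the theorem. The loop equations are proved below. Higher-order zeroes of $dx$ need no limiting argument, so the caveat about them in \cite{Kra23} does not arise. The proof works for any rational spectral curve, and so also recovers the theorem of \cite{ABDKS24a} for these curves.

Several ideas are borrowed. The third step is Krichever's uniqueness argument for Baker--Akhiezer functions \cite{Kri77}. The first is a local version of the passage from loop equations to quantum curves in \cite{BE17,EG19,EGMO21}, written with the usual vertex operators \cite{DJKM83}. Spaces of series stable under a pair of differential operators go back to Kac and Schwarz \cite{KS91}. To our knowledge, the second step and its use to join the other two are new.

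\subsection*{Open questions}

If $dy$ has a pole at a ramification point, which the setting of \cite{Kra23} excludes, the leading part of the differential equation changes. KP integrability for general admissible curves of this kind is left open in \cite{CH26}. We do not know whether the argument on pole orders can be adapted to them.

\subsection*{Outline of the paper}

Section~\ref{prereq} fixes the definitions, recalls the loop equations, and ends with the statement of the main theorem. Section~\ref{proofsec} contains the proof, followed by an example.

\subsection*{Notation}

The ground field is $\C$, and $\set{n}=\{1,\dotsc,n\}$. Besides the coordinate $z$ on $\mathbb{P}^1$ we use $w=1/z$. The letters $u,v,a$ denote values of $w$, a prime denotes $d/dw$, and $\del_x=(x')^{-1}\del_w$. Analytic statements about series in $\hbar$ are meant coefficient by coefficient.

\section{Prerequisites on the KP hierarchy and topological recursion}\label{prereq}

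\subsection{The KP hierarchy}

Let $t=(t_1,t_2,\dotsc)$, $\del=\del/\del t_1$, $\phi_t(w)=\sum_k t_kw^k$ and $[w^{-1}]=(w^{-k}/k)_{k\geq1}$. For a power series $\tau=1+O(\hbar)$ in $t$ and $\hbar$, there is a unique pseudo-differential operator $S=1+s_1\del^{-1}+\dotsb$ such that
\[
\Psi_\tau\coloneqq\frac{\tau(t-[w^{-1}])}{\tau(t)}\,e^{\phi_t(w)}=S\,e^{\phi_t(w)}.
\]
Put $L=S\del S^{-1}$, so that $L\Psi_\tau=w\Psi_\tau$, and split $L^k=(L^k)_++(L^k)_-$ into its differential part and the rest. For every such $\tau$ and every $k\geq1$,
\begin{equation}\label{error}
\Big(\frac{\del}{\del t_k}-(L^k)_+\Big)\Psi_\tau
=\Big(\frac{\del S}{\del t_k}+(L^k)_-S\Big)e^{\phi_t(w)}
=O(w^{-1})\,e^{\phi_t(w)}.
\end{equation}
The series $\tau$ is a \emph{KP tau-function} if \eqref{error} vanishes for all $k$. This is the definition by the Baker--Akhiezer function recalled in \cite{Kra23}. For the Lax and Hirota forms of the hierarchy, see \cite{DJKM83}.

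\subsection{Topological recursion}

\begin{definition}
A \emph{rational spectral curve} consists of two non-zero meromorphic one-forms $dx$, $dy$ on $\mathbb{P}^1$, with $dy$ holomorphic and non-zero on the set $R$ of zeroes of $dx$, together with
\[
B=\frac{dz_1\,dz_2}{(z_1-z_2)^2}=\frac{dw_1\,dw_2}{(w_1-w_2)^2}.
\]
We take the coordinate $z$ such that $dx$ has a pole at $z=0$. Thus $R$ lies in the finite $w$-plane.
\end{definition}

Let $A$ be the space of rational functions of $w$ that vanish at $\infty$ and have poles only in $R$. Near a point $a\in R$, let $x$ and $y$ be the primitives vanishing at $a$, and let $r=r_a\geq2$ be the order of vanishing of $x$. For $u\neq a$ near $a$, write $u_1=u,u_2,\dotsc,u_r$ for the points near $a$ with the same value of $x$. As $y$ is a local coordinate at $a$, the function
\begin{equation}\label{Delta}
\Delta(u)\coloneqq\frac{1}{x'(u)}\prod_{i=2}^r\big(y(u_i)-y(u)\big)
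\quad\text{is holomorphic and non-zero at $a$.}
\end{equation}

\begin{definition}[\cite{EO07,BE13}]
Put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For $I\subset\set{r}$, let
\[
\mc{E}_{g,n}(u_I;w_{\set{n}})=\sum\prod_{j=1}^l\omega_{g_j,|I_j|+|M_j|}(u_{I_j},w_{M_j}).
\]
The sum runs over set partitions $\{I_1,\dotsc,I_l\}$ of $I$, decompositions $\set{n}=M_1\sqcup\dotsb\sqcup M_l$ into possibly empty sets, and genera with $\sum g_j=g+l-|I|$. Let $\mc{W}_{g,n}$ be the same sum without the terms containing $\omega_{0,1}$. \emph{Topological recursion} defines, for $2g-1+n>0$,
\begin{equation}\label{TR}
\omega_{g,n+1}(w_0,w_{\set{n}})
=-\sum_{a\in R}\Res_{u=a}\Big(\int_a^uB(w_0,\cdot)\Big)
\sum_{\{1\}\subsetneq I\subset\set{r_a}}
\frac{\mc{W}_{g,n}(u_I;w_{\set{n}})}{\prod_{i\in I\setminus\{1\}}\big(\omega_{0,1}(u_i)-\omega_{0,1}(u)\big)}.
\end{equation}
\end{definition}

The $\omega_{g,n}$ are symmetric in their arguments \cite{EO07,BBCCN18}. The right-hand side of \eqref{TR} lies in $dA$ as a form in $w_0$. Hence, for $2g-2+n>0$,
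\[
\omega_{g,n}=d_1\dotsm d_nH_{g,n}\qquad\text{for a unique symmetric }H_{g,n}\in A^{\otimes n}.
\]
The following \emph{loop equations} are standard, see e.g.\ \cite{BBCCN18,BBCKS23}. We include the proof for completeness.

\begin{lemma}\label{loop}
Let $a\in R$, $g,n\geq0$ and $w_1,\dotsc,w_n\notin R$. For $1\leq k\leq r$, the function
\[
U_k\coloneqq\sum_{|I|=k}\frac{\mc{E}_{g,n}(u_I;w_{\set{n}})}{dx(u)^k}
\]
is holomorphic in $x=x(u)$ at $x=0$.
\end{lemma}

\begin{proof}
Being symmetric in the $u_i$, the $U_k$ are meromorphic in $x$. For $(g,n)=(0,0)$ they are the elementary symmetric functions of the $y(u_i)$. Otherwise, separating the factors $\omega_{0,1}$ in $\mc{E}_{g,n}$ gives
\[
\frac{du}{\Delta(u)}\sum_{k=1}^r(-y(u))^{r-k}U_k
=\sum_{\{1\}\subset I\subset\set{r}}
\frac{\mc{W}_{g,n}(u_I;w_{\set{n}})}{\prod_{i\in I\setminus\{1\}}\big(\omega_{0,1}(u_i)-\omega_{0,1}(u)\big)}.
\]
The term $I=\{1\}$ is $\omega_{g,n+1}(u,w_{\set{n}})$, and it is the only term if $(g,n)=(0,1)$. The residue in \eqref{TR} extracts the polar terms of order at least two, so the right-hand side has at most a simple pole at $a$. The terms on the left have orders congruent to $-k$ modulo $r$. These are distinct, so each term has at most a simple pole. Hence $U_k$ is holomorphic for $k\geq2$, and $U_1$ has at most a simple pole in $x$. Its residue is $\Res_{u=a}\omega_{g,n+1}=0$.
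\end{proof}

\subsection{Hurwitz-type cohomological field theories}

The spectral curves in Kramer's theorem have $x=\log z-\psi(y(z))$, where $\psi$ and $y$ are non-zero, vanish at zero, and belong to one of the families
\begin{align*}
&\text{Family I}&\psi(y)&=p(y)+\log\rho_1(y),&y(z)&=\rho_2(z),\\
&\text{Family II}&\psi(y)&=\alpha y,&y(z)&=\rho_1(z)+\log\rho_2(z),
\end{align*}
with $p$ a polynomial, $\rho_1,\rho_2$ rational and $\alpha\in\C^\times$. In both families $dx$ has a pole at $z=0$. Their shape plays no other role below.

The Eynard--DOSS correspondence \cite{Eyn14,DOSS14,BKS20} attaches to a rational spectral curve a CohFT $\Omega_{g,n}\colon V^{\otimes n}\to H^*(\Mgn)$, with $V^*$ a finite-dimensional subspace of $dA$. For a basis $\{d\xi^j\}$ of $V^*$ with dual basis $\{e_j\}$, and for $2g-2+n>0$, it satisfies
\begin{equation}\label{DOSS}
\omega_{g,n}=\sum_{j_1,\dotsc,j_n}\int_{\Mgn}\Omega_{g,n}(e_{j_1}\otimes\dotsb\otimes e_{j_n})
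\prod_{i=1}^n\sum_{k\geq0}\psi_i^k\,d\big(\del_x^k\xi^{j_i}\big)(z_i).
\end{equation}
The primitives $\xi^j$ are taken to vanish at $z=0$. The \emph{generating function} of $\Omega$ is
\[
G_\Omega(T)=\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}
\sum_{j_1,\dotsc,j_n}\int_{\Mgn}\Omega_{g,n}(e_{j_1}\otimes\dotsb\otimes e_{j_n})
\prod_{i=1}^n\sum_{k\geq0}\psi_i^k\,T_k^{j_i}.
\]
Let $\Theta$ be the linear map that replaces $z^m$ by $q_m$ in a Taylor series at $z=0$. Put $Q=z\,dx/dz$ and expand $Q^{-1}=\sum_{l\geq0}\mc{T}_lz^l$.

\begin{theorem}[{main theorem of \cite{Kra23}, for Families I and II}]\label{main}
Let $\Omega$ be the CohFT attached by \eqref{DOSS} to a rational spectral curve, for instance one from Family I or II. Then $\exp G_\Omega(T(q))$ is a KP tau-function in the variables $t_d=q_d/d$, where
\begin{equation}\label{Tdef}
T_0^j=\Theta(\xi^j),\qquad
T_{k+1}^j=\sum_{m\geq1}\sum_{l\geq0}m\,\mc{T}_l\,q_{m+l}\frac{\del}{\del q_m}T_k^j.
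\end{equation}
For the choice $\xi^j=\del_x\frac{z^{j+1}}{j+1}$ of \cite{Kra23}, this is the same recursion started at $T_{-1}^j=\frac{q_{j+1}}{j+1}$.
\end{theorem}

\begin{remark}
We allow any basis because the functions $\del_x\frac{z^{j+1}}{j+1}$ do not lie in $A$ for every curve. For $x=\log z+\log(1-z)$, the first of them is $z(1-z)/(1-2z)$, which has a pole at $z=\infty$. The proof applies to any $\xi^j\in z\C\llbracket z\rrbracket$ for which \eqref{DOSS} holds as an identity of Taylor series.
\end{remark}

\section{KP hierarchy for intersection numbers}\label{proofsec}

\subsection{The change of variables}

We first replace the times by an arbitrary function $\phi$ holomorphic near $R$. For $f\in A$, put $\langle f,\phi\rangle=\sum_{a\in R}\Res_af\,d\phi$. Define the \emph{partition function} and, for $v\notin R$, the \emph{wave function}
\[
Z(\phi)=\exp\sum_{\substack{g\geq0,\ n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\langle H_{g,n},\phi^{\otimes n}\rangle,
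\qquad
\Psi(v;\phi)=e^{\phi(v)}Z\big(\phi+\log(v-\cdot)\big).
\]
The branch of the logarithm is irrelevant, as $Z$ depends only on $d\phi$.

From now on, $t$ is a sequence of complex numbers with finitely many non-zero entries, so that $\phi_t$ is a polynomial. Nothing is lost, because all our series in $t$ have bounded degree at each order in $\hbar$.

\begin{lemma}\label{wave}
Let $\tau(t)=\exp G_\Omega(T(q))$, with $q_d=d\,t_d$.
\begin{enumerate}
\item $\tau(t)=Z(\phi_t)$, and $\Psi_\tau$ is the expansion of $\Psi(w;\phi_t)/\tau(t)$ at $w=\infty$.
\item $e^{-\phi(w)}\Psi(w;\phi)=1+O(\hbar)$, and each coefficient of this series lies in $\C\oplus A$, with pole orders bounded independently of $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the residue theorem, for $f\in A$,
\begin{equation}\label{pairings}
\langle f,\phi_t\rangle=\Theta(f),\qquad\langle f,\log(v-\cdot)\rangle=-f(v).
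\end{equation}
The operator $\del_x=Q^{-1}z\del_z$ preserves $z\C\llbracket z\rrbracket$, and $\Theta$ turns it into the operator in \eqref{Tdef}. So $T_k^j=\Theta(\del_x^k\xi^j)$. Integrating \eqref{DOSS} from $z_i=0$ and applying $\Theta$ in each variable gives $\tau(t)=Z(\phi_t)$. By \eqref{pairings}, adding $\log(w-\cdot)$ to $\phi_t$ replaces $q_m$ by $q_m-w^{-m}$, which proves (1). Part (2) follows from the second identity in \eqref{pairings}, since only finitely many $H_{g,n}$ contribute at each order in $\hbar$.
\end{proof}

\subsection{A differential equation at a ramification point}

Fix $a\in R$. By a \emph{functional} we mean a series in $\hbar$ whose coefficients are entire functions of finitely many Taylor coefficients of $\phi$, taken at the points of a fixed finite set, its \emph{support}. Thus $Z$ has support $R$, and $\Psi(v)=\Psi(v;\cdot)$ has support $R\cup\{v\}$. For $u\neq a$ near $a$, let $\delta_u$ be the derivative with respect to $\phi$ in the direction
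\[
b_u(w)=-\del_{x(u)}\log(u-w)=\frac{1}{x'(u)(w-u)}.
\]
On functionals whose support does not contain $u$, define the operator
\[
J_u=y(u)-\hbar\,\del_x\phi(u)+\hbar\,\delta_u,
\]
which adds $u$ to the support. We have
\begin{equation}\label{delta}
\delta_u\langle f,\phi\rangle=\del_xf(u),\qquad
\delta_u\big(-\del_x\phi(\tilde u)\big)=\frac{B(u,\tilde u)}{dx(u)\,dx(\tilde u)},
\end{equation}
the first by \eqref{pairings}. The second shows that the operators $J_u$ at distinct points commute. For small $s\neq0$, with preimages $u_1,\dotsc,u_r$ under $x$, put
\[
E_k(s)=\sum_{|I|=k}\prod_{i\in I}J_{u_i},\qquad
\sigma_k(s)=\sum_{|I|=k}\prod_{i\in I}y(u_i),\qquad0\leq k\leq r.
\]
The $\sigma_k$ are holomorphic at $s=0$. In this notation the loop equations read as follows.

\begin{lemma}\label{looptwo}
For every $\phi$ holomorphic near $R$, the series $(E_k(s)Z)(\phi)$ is holomorphic at $s=0$.
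\end{lemma}

\begin{proof}
Let $\gamma$ be a union of small circles around the points of $R$, and take $s$ so small that $\gamma$ encloses the $u_i$. The operation $\iota\colon\eta\mapsto-\frac{1}{2\pi\mathrm{i}}\oint_\gamma\phi\,\eta$ sends $df$ to $\langle f,\phi\rangle$ and $B(u_i,\cdot)$ to $-d\phi(u_i)$. By the Leibniz rule and \eqref{delta}, $Z^{-1}\prod_{i\in I}J_{u_i}Z$ is a sum over set partitions of $I$, in which a block $K$ contributes the factor
\[
\sum_{g,n\geq0}\frac{\hbar^{2g-2+2|K|+n}}{n!}\,\frac{\iota^{\otimes n}\omega_{g,|K|+n}(u_K,\cdot)}{dx^{|K|}}.
\]
Here the stable terms are the derivatives of $\log Z$, and the unstable terms are $y(u_i)$, $-\hbar\,\del_x\phi(u_i)$ and $\hbar^2B(u_i,u_j)/dx^2$. Multiplying out,
\[
Z^{-1}E_k(s)Z=\sum_{g,n\geq0}\frac{\hbar^{2g+n}}{n!}\,\iota^{\otimes n}\sum_{|I|=k}\frac{\mc{E}_{g,n}(u_I;\cdot)}{dx^k},
\]
and Lemma~\ref{loop} applies.
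\end{proof}

The differential equation for $\Psi$ is written in terms of the operator
\[
Y=y-\hbar\,\del_x+\hbar\,\frac{x''}{2(x')^2}.
\]

\begin{proposition}\label{curve}
Let $\phi$ be holomorphic near $R$, and let $\varepsilon>0$ be small. For $v$ near $a$ with $0<|x(v)|<\varepsilon$,
\[
\sum_{k=0}^r(-Y)^{r-k}\Phi_k(v)=0,\qquad\text{where}\qquad
\Phi_k(v)=\frac{1}{2\pi\mathrm{i}}\oint_{|s|=\varepsilon}\frac{E_k(s)\Psi(v;\phi)}{s-x(v)}\,ds.
\]
\end{proposition}

\begin{proof}
Let $G$ be a functional that depends only on $d\phi$, and let $u\neq v$ lie outside its support. Write $(\Gamma_vG)(\phi)=e^{\phi(v)}G(\phi+\log(v-\cdot))$, so that $\Psi(v)=\Gamma_vZ$. The chain rule gives
\begin{align}
J_u\Gamma_vG=\Gamma_vJ_uG&=\big(y(u)-\hbar\,\del_x\phi(u)+\hbar\,b_u(v)\big)\Gamma_vG+\hbar\,\Gamma_v\delta_uG,\label{commute}\\
\del_{x(v)}\Gamma_vG&=\del_x\phi(v)\,\Gamma_vG-\Gamma_v\delta_vG.\notag
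\end{align}
By Taylor's formula, $b_u(v)=\frac{1}{x(v)-x(u)}+\frac{x''(v)}{2x'(v)^2}+O(u-v)$. Therefore, as $u\to v$,
\begin{equation}\label{OPE}
J_u\Gamma_vG=-\frac{\hbar\,\Gamma_vG}{x(u)-x(v)}+Y\Gamma_vG+O(u-v).
\end{equation}

The function $s\mapsto E_k(s)\Psi(v)$ is holomorphic on $|s|\leq\varepsilon$ away from $0$ and $x(v)$. By \eqref{commute} it equals $\Gamma_vE_k(s)Z$, so it is also holomorphic at $0$, by Lemma~\ref{looptwo} applied to $\phi+\log(v-\cdot)$. Hence $\Phi_k(v)$ is the constant term of its Laurent expansion in $s-x(v)$.

To find this term, write $s=x(u)$ with $u$ near $v$. Let $C_k(v,u)$ be the $k$th elementary symmetric polynomial in $J_{u_2},\dotsc,J_{u_r}$ applied to $\Psi(v)$, with $C_{-1}=C_r=0$. It is holomorphic at $u=v$. By \eqref{commute} it has the form $\Gamma_vG$, with $G$ depending holomorphically on $u$. So \eqref{OPE} gives
\[
E_k(s)\Psi(v)=C_k+J_uC_{k-1}
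=C_k(v,u)-\frac{\hbar\,C_{k-1}(v,u)}{s-x(v)}+Y_vC_{k-1}(v,u)+O(u-v),
\]
where $Y_v$ acts on the first argument only. The second term contributes $-\hbar\,\del_{x(u)}C_{k-1}$ to the constant term, which completes the partial derivative in $Y_v$ to the derivative along the diagonal. With $\chi_k(v)=C_k(v,v)$, we obtain
\[
\Phi_k=\chi_k+Y\chi_{k-1},
\]
and the sum in the statement telescopes to zero.
\end{proof}

\subsection{Absence of poles}

\begin{proposition}\label{nopoles}
Let $F$ be a $\C\llbracket\hbar\rrbracket$-linear combination of series $\Psi(\cdot\,;\phi)$ and their iterated directional derivatives in $\phi$. If $F\neq0$ near $a$, then its first non-zero coefficient in $\hbar$ is holomorphic at $a$.
\end{proposition}

\begin{proof}
We work with Laurent expansions at $a$. Let $\mc{D}$ be the algebra of operators generated by $\hbar$, $Y$ and $\C\llbracket x\rrbracket$. Since $[Y,f(x)]=-\hbar\,\del_xf$, we have $[\mc{D},\mc{D}]\subset\hbar\mc{D}$. Let $N$ be the closure of $\sum_\phi\mc{D}\,\Psi(\cdot\,;\phi)$, where convergence means convergence of the coefficient of each $\hbar^k(w-a)^m$. As a closed subspace, $N$ contains derivatives and integrals of its elements with respect to parameters. In particular $F\in N$.

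By Lemma~\ref{wave}(2), there are integers $c_0=0,c_1,c_2,\dotsc$ such that the $\hbar^k$-coefficient of every $\Psi(\cdot\,;\phi)$ has a pole of order at most $c_k$. We may take $c_{k+1}\geq c_k+r$. Then $\mc{D}$ preserves these bounds, because $\del_x$ and $x''/(x')^2$ raise pole orders by at most $r$. So the bounds hold on all of $N$. Differential operators with meromorphic coefficients act continuously on series obeying these bounds, and in particular $\mc{D}N\subset N$.

Consider
\[
P=\sum_{k=0}^r(-Y)^{r-k}\sigma_k(x)\in\mc{D}.
\]
We claim that $PN\subset\hbar N$. For fixed $s$, expanding the $J_{u_i}$ writes $E_k(s)\Psi$ as $\sigma_k(s)\Psi+\hbar f_s$, where $f_s$ is a $\C[\hbar]$-linear combination of $\Psi$ and its derivatives in the directions $b_{u_i}$. Thus $f_s\in N$. Expanding $(s-x)^{-1}$ in powers of $x$ and integrating over $|s|=\varepsilon$ gives $\Phi_k\in\sigma_k(x)\Psi+\hbar N$. By Proposition~\ref{curve}, $P\Psi\in\hbar N$. For $D\in\mc{D}$ it follows that $PD\Psi=DP\Psi+[P,D]\Psi\in\hbar N$, and the claim follows by continuity.

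The polynomial $\sum_k\lambda^{r-k}\sigma_k(x(u))=\prod_{i=1}^r(\lambda+y(u_i))$ vanishes at $\lambda=-y(u)$, with derivative $x'(u)\Delta(u)$. Hence the operator $\hbar^{-1}P$, which preserves $N$, has the form
\begin{equation}\label{leading}
\hbar^{-1}P=\Delta\,\del_w+h+O(\hbar)
\end{equation}
for some meromorphic function $h$. Applying it to $\Psi(\cdot\,;0)=1+O(\hbar)$ and using $c_0=0$ shows that $h$ is holomorphic at $a$.

Now let $F=\hbar^kF_k+O(\hbar^{k+1})$, and suppose that $F_k$ has a pole of order $m\geq1$. By \eqref{Delta} and \eqref{leading}, the $\hbar^k$-coefficient of $(\hbar^{-1}P)^jF\in N$ has a pole of order $m+j$. For large $j$ this exceeds $c_k$, a contradiction.
\end{proof}

\subsection{KP for intersection numbers}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\tau=\exp G_\Omega(T(q))$, with Lax operator $L$. Fix $k\geq1$, and evaluate
\[
F(w)=\Big(\frac{\del}{\del t_k}-(L^k)_+\Big)\frac{\Psi(w;\phi_t)}{\tau(t)}
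\]
at any $t$. By Lemma~\ref{wave}(2), the coefficients of $e^{-\phi_t}F$ are rational functions of $w$ with no finite poles outside $R$. By Lemma~\ref{wave}(1) and \eqref{error}, they vanish at $w=\infty$.

Suppose that $F\neq0$. Since $F$ is a $\C\llbracket\hbar\rrbracket$-linear combination of $\Psi(w;\phi_t)$ and its $t$-derivatives, Proposition~\ref{nopoles} shows that the first non-zero coefficient of $e^{-\phi_t}F$ has no pole in $R$ either. By Liouville's theorem this coefficient is zero, a contradiction. So \eqref{error} vanishes for every $k$, and $\tau$ is a KP tau-function.
\end{proof}

\begin{example}[The Airy curve]
For $x=w^2$ and $y=w$, the recursion gives $H_{0,3}=\frac{1}{2w_1w_2w_3}$ and $H_{1,1}=\frac{1}{48w^3}$. Hence
\[
\log\tau=\hbar\Big(\frac{q_1^3}{12}+\frac{q_3}{48}\Big)+O(\hbar^2),\qquad
\Psi(w;0)=1-\frac{5\hbar}{48w^3}+O(\hbar^2).
\]
So elements of $N$ can have poles beyond their leading coefficient. Here $\Delta=-1$ and
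\[
\hbar^{-1}P=\hbar^{-1}(Y^2-x)=-\del_w+\hbar\Big(\frac{1}{2w}\del_w-\frac{1}{4w^2}\Big)^2,
\]
in agreement with \eqref{leading}. Applied to $\Psi(w;0)$, the two terms give $\mp\frac{5\hbar}{16w^4}+O(\hbar^2)$ and cancel to this order, as the Airy equation predicts.
\end{example}

\end{document}
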